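\documentclass[10pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\epsilon}
\newcommand{\mB}{\boldsymbol{B}}
\newcommand{\mC}{\boldsymbol{C}}
\newcommand{\mF}{\boldsymbol{F}}
\newcommand{\oF}{\overline{\boldsymbol{F}}}
\newcommand{\mQ}{\boldsymbol{Q}}
\newcommand{\tQ}{\widetilde{\boldsymbol{Q}}}
\newcommand{\mS}{\boldsymbol{S}}
\newcommand{\mV}{\boldsymbol{V}}
\newcommand{\mI}{\mathbf{I}}
\newcommand{\vc}{\boldsymbol{c}}
\newcommand{\ve}{\boldsymbol{e}}
\newcommand{\vv}{\boldsymbol{v}}
\newcommand{\vz}{\boldsymbol{z}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}
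\title{ROAST Matches the Slepian Basis up to an Absolute Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Rapid Orthogonal Approximate Slepian Transform (ROAST) represents $N$ samples of a signal bandlimited to $[-W,W]$ by the in-band DFT vectors and $R$ additional vectors. We prove that for every $N$, $W$ and $R$, the best such basis has mean squared error and worst-case error within an absolute constant of those of the Slepian basis of the same dimension, which is optimal among all bases. The constant can be taken as $8+o(1)$ for large time-bandwidth products and small errors. We also show that a ROAST projector can approximate the Slepian projector of the same rank in operator norm. An explicit construction reaches accuracy $\eps$ with $R=2+\lceil\pi^{-2}\log(4+8NW)\log(16/\eps)\rceil$. The constant $\pi^{-2}$ is sharp, and the result doubles the decay rate in the best explicit bound on the trailing DPSS eigenvalues in the transition region. Finally, $O(\log^2(1/\eps))$ additional vectors approximate every in-band sinusoid, whatever $N$ and $W$ are, and this order is optimal.
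\end{abstract}

\section{Introduction}

A window of $N$ samples from a signal bandlimited to $[-W,W]$ lies close to a subspace of dimension slightly above $2NW$. The best such subspace is spanned by the leading discrete prolate spheroidal sequence (DPSS) vectors~\cite{Slepian}, but they form a dense matrix that is expensive to apply. The in-band vectors of the discrete Fourier transform (DFT) can be applied with the FFT, but frequency leakage makes them inaccurate.

Building on the fast Slepian transform~\cite{FST}, Zhu, Karnik, Wakin, Davenport and Romberg~\cite{ROAST} proposed to keep the in-band DFT vectors and append $R$ further orthonormal vectors. The resulting transform, ROAST, costs $O(N\log N+NR)$ operations. They proved that $R=O(\log N\log(1/\eps))$ gives accuracy $\eps$. Their experiments suggested something stronger: ROAST appeared almost as accurate as the DPSS basis \emph{of the same dimension}, although nearly all of its columns are prescribed in advance.

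The main contribution of this paper is a proof of this behavior, up to an absolute constant, with no restriction on the parameters. Section~\ref{sec:dpss} fixes notation, Section~\ref{sec:results} states the results, and Section~\ref{sec:compare} compares them with earlier work. Section~\ref{sec:proofs} proves the theorems from a few lemmas, whose proofs are in the appendices.

\subsection{DPSS bases}\label{sec:dpss}

\subsubsection{Definitions}

Fix an integer $N\ge1$ and $W\in(0,\frac12)$. Let $\ve_f=(e^{2\pi ifn})_{n=0}^{N-1}$ and let $\mB=\int_{-W}^W\ve_f\ve_f^*\,df$ be the prolate matrix. Its eigenvalues are $1>\lambda_0>\dots>\lambda_{N-1}>0$, and we put $\lambda_N=0$. Its orthonormal eigenvectors are the DPSS vectors, and $\mS_K$ is the matrix of the first $K$ of them. Slepian~\cite{Slepian} showed that, for fixed $W$ and fixed $\eps\in(0,\frac12)$,
\begin{equation}\label{eq:slepian}
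\#\{\ell:\lambda_\ell\ge\eps\}=2NW+\Big(\frac1{\pi^2}\log\frac{1-\eps}{\eps}+o(1)\Big)\log N,\qquad N\to\infty .
\end{equation}

\subsubsection{Measures of representation error}

For a matrix $\mQ$ with $K$ orthonormal columns, define
\begin{gather*}
\varrho(\mQ)=\int_{-W}^W\|\ve_f-\mQ\mQ^*\ve_f\|_2^2\,df,\qquad
\kappa(\mQ)=\|(\mI-\mQ\mQ^*)\mB(\mI-\mQ\mQ^*)\|,\\
\chi(\mQ)=\max_{|f|\le W}\frac{\|\ve_f-\mQ\mQ^*\ve_f\|_2^2}{\|\ve_f\|_2^2}.
\end{gather*}
The first is $2W$ times the mean squared error (MSE) for a unit-power random process with flat spectrum on the band. The second is the largest squared error over all windows of unit-energy bandlimited sequences. The third is the largest relative error for an in-band sinusoid. The Ky Fan and Courant--Fischer principles give
\begin{equation}\label{eq:opt}
\varrho(\mQ)\ge\varrho(\mS_K)=\sum_{\ell\ge K}\lambda_\ell,\qquad \kappa(\mQ)\ge\kappa(\mS_K)=\lambda_K .
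\end{equation}

\subsection{Guarantees for ROAST}\label{sec:results}

\subsubsection{Construction and relation to the DPSS subspace}

Let $M=2\lfloor NW\rfloor+1$. Let $\mF$ contain the $M$ normalized DFT vectors $\ve_{k/N}/\sqrt N$ with $|k|\le NW$, and let $\oF$ contain the other $N-M$. A \emph{ROAST basis with $R$ extra columns} is a matrix
\[
\mQ=[\,\mF\quad\oF\mV\,],\qquad \mV\in\C^{(N-M)\times R},\quad \mV^*\mV=\mI .
\]
Let $\mu_0\ge\dots\ge\mu_{N-M-1}$ be the eigenvalues of $\oF^*\mB\oF$, and put $\mu_{N-M}=0$. Taking its $R$ leading eigenvectors as $\mV$ gives a basis $\tQ_R$, introduced in~\cite[Section 2.3]{ROAST}. Among ROAST bases with $R$ extra columns it minimizes both $\varrho$ and $\kappa$, with
\begin{equation}\label{eq:best}
\varrho(\tQ_R)=\sum_{j\ge R}\mu_j,\qquad\kappa(\tQ_R)=\mu_R .
\end{equation}

\begin{thm}\label{thm:main}(Near-optimality of ROAST)
Let $C=2\cdot10^5$. For all $N$, all $W\in(0,\frac12)$ and all $0\le j<N-M$,
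\begin{equation}\label{eq:main}
\lambda_{M+j}\le\mu_j\le C\lambda_{M+j}.
\end{equation}
Consequently, for every $0\le R\le N-M$,
\[
\varrho(\tQ_R)\le C\varrho(\mS_{M+R}),\qquad \kappa(\tQ_R)\le C\kappa(\mS_{M+R}).
\]
Moreover, for each $\eta>0$ there is $\tau>0$ such that \eqref{eq:main} holds with $C=8+\eta$ whenever $NW>1/\tau$ and $\lambda_{M+j}<\tau$.
\end{thm}

By \eqref{eq:opt}, no basis of the same size improves on $\tQ_R$ by more than the factor $C$. There is no shift of index in \eqref{eq:main}, and it covers the whole tail of the spectrum, including the exponentially small eigenvalues.

\begin{remark}
We have not optimized $C$ and do not know its best value. It exceeds $6.6$, since $N=4$ and $W=\frac14$ give $\mu_0=\frac12-\frac4{3\pi}\approx0.0756$ and $\lambda_3\approx0.01134$.
\end{remark}

A different choice of $\mV$ reproduces the Slepian projector itself, with no surplus columns.

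\begin{thm}\label{thm:proj}(Approximation of the Slepian projector)
Let $M\le K<N$. Among ROAST bases with exactly $K$ columns, the minimum of $\|\mQ\mQ^*-\mS_K\mS_K^*\|$ equals $\|(\mI-\mS_K\mS_K^*)\mF\|$. It is attained when the extra columns lie in the span of $\mS_K$, and then
\[
\|\mQ\mQ^*-\mS_K\mS_K^*\|^2\le5\max\Big(1,\frac1{4NW}\Big)\,\lambda_K\Big(7+\log\frac1{\lambda_K}\Big)^2 .
\]
\end{thm}

We do not claim that the logarithmic factor is sharp. It affects only a lower-order term in Corollary~\ref{cor:dpss}.

\subsubsection{Representations of sampled sinusoids and bandlimited signals}

The next result gives explicit values of $R$. For an integer $m\ge1$, set
\[
\Lambda_m=\log\Big(4+\frac{4N\sin(2\pi W)}{\pi m}\Big)\le\log\Big(4+\frac{8NW}m\Big).
\]

\begin{thm}\label{thm:explicit}(Explicit guarantees)
\begin{enumerate}
\item[(i)] For $2m\le R\le N-M$, there is a ROAST basis with $R$ extra columns such that
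\[
\max\big(\kappa(\mQ),\chi(\mQ)\big)\le16\exp\big(-\pi^2(R-2m)/\Lambda_m\big).
\]
\item[(ii)] For all $N$, $W$ and $\eps\in(0,\frac12)$, there is a ROAST basis with $\chi(\mQ)\le\eps$ and
\[
R\le2+2\Big\lceil\frac{\log^2(64/\eps)}{2\pi^2}\Big\rceil .
\]
\item[(iii)] Fix $W$ and a sufficiently small $\eps$. For all large $N$, every ROAST basis with $\chi(\mQ)\le\eps$ has $R\ge\lfloor\log^2(1/\eps)/600\rfloor$.
\end{enumerate}
\end{thm}

The bases in (i) and (ii) are defined by explicit interpolation conditions and require no eigenvector computation. Taking $m=1$ in (i), accuracy $\eps$ is reached with at most
\[
R(\eps):=2+\Big\lceil\frac{\Lambda_1}{\pi^2}\log\frac{16}\eps\Big\rceil
\]
extra columns. By \eqref{eq:slepian} and \eqref{eq:opt}, the constant $1/\pi^2$ cannot be lowered for $\kappa$, even if the DFT structure is abandoned.

Since $\lambda_{M+R}\le\mu_R\le\kappa(\mQ)$, part (i) also bounds the eigenvalues. Summing in \eqref{eq:best} then bounds the MSE.

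\begin{cor}\label{cor:eig}(DPSS eigenvalues and average error)
For $m\ge1$ and $2m\le R\le N-M$,
\[
\lambda_{M+R}\le\mu_R\le16e^{-\pi^2(R-2m)/\Lambda_m},\qquad
\varrho(\tQ_R)\le16\Big(1+\frac{\Lambda_m}{\pi^2}\Big)e^{-\pi^2(R-2m)/\Lambda_m}.
\]
\end{cor}

Combining this with Theorem~\ref{thm:proj} sharpens the guarantee for DPSS vectors in~\cite[Theorem 3]{ROAST}.

\begin{cor}\label{cor:dpss}(Representation of DPSS vectors)
Let $NW\ge\frac14$, $\eps\in(0,\frac12)$ and $\eps'=\eps/\big(20(8+\log\frac1\eps)^2\big)$. There is a ROAST basis with at most $R(\eps')$ extra columns such that, for every $K$ with $\lambda_{K-1}\ge\eps$,
\[
\|\mS_K\mS_K^*-\mQ\mQ^*\mS_K\mS_K^*\|^2\le\eps .
\]
Equivalently, the largest principal angle $\Theta$ between the spans of $\mS_K$ and $\mQ$ has $\cos\Theta\ge\sqrt{1-\eps}$.
\end{cor}

Any basis with this property has at least $K$ columns. By \eqref{eq:slepian}, the ratio of $R(\eps')$ to the least possible $R$ therefore tends to $1$ when first $N\to\infty$ and then $\eps\to0$.

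\subsection{Comparison with earlier work}\label{sec:compare}

$(i)$ \emph{ROAST.} The guarantees in~\cite{ROAST} are stated in terms of $C_N=\frac4{\pi^2}\log(8N)+6$, and we know of no later improvement of them. For DPSS vectors, \cite[Theorem 3]{ROAST} takes $R=\lceil C_N\log(15/\eps)\rceil$ (its proof uses $\eps^2$ in place of $\eps$), with a further $C_N\log N$ columns for the subspace angle. For sinusoids, \cite[Theorem 5]{ROAST} takes $R>C_N\log(60\pi C_N/\eps^2)$. At $N=1024$, $W=\frac14$ and $\eps=10^{-6}$ that theorem requires $R=341$. Theorem~\ref{thm:explicit} requires $R=15$, and $R=36$ suffices for all $N$ and $W$.

None of the results in~\cite{ROAST} compares ROAST with $\mS_K$ at equal dimension. Section 1.4 there cautions that $\|\mQ\mQ^*-\mS_K\mS_K^*\|$ might be large for every $\mV$; Theorem~\ref{thm:proj} shows that it is small once $\lambda_K$ is small. The default choice of $\mV$ in~\cite{ROAST} uses the left singular vectors of $\oF^*\mB$. For that choice we obtain only $\kappa(\mQ)\le\sqrt{\mu_R}$, which follows from $\mB^2\preceq\mB$.

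$(ii)$ \emph{Eigenvalue bounds.} Karnik, Romberg and Davenport~\cite{KRD} bound the two-sided count $\#\{\ell:\eps<\lambda_\ell<1-\eps\}$ with the sharp leading constant, and Gomez, Huber and Mayeli~\cite{GHM} extend this to several bands. Passing from the two-sided count to one tail loses a factor of two. Thus \cite[Corollary 1]{KRD} gives decay per index at the rate $\pi^2/(2\log(4N))$ or $\pi^2/(2\log(100NW+25))$. The rate $\pi^2/\Lambda_1$ in Corollary~\ref{cor:eig} is more than twice either of these, and agrees with \eqref{eq:slepian}.

With $L=\log(16/\eps)$ and $m=\lceil L/(2\pi^2)\rceil$, Corollary~\ref{cor:eig} also gives
\[
\#\{\ell:\lambda_\ell>\eps\}\le M+3+\frac L{\pi^2}\Big(1+\log\Big(4+\frac{8\pi N\sin(2\pi W)}L\Big)\Big).
\]
Estimates of this shape are known for the continuous-time operator; see Osipov~\cite{Osipov} and Kulikov and Dam Larsen~\cite{KL}, and also~\cite{BK,Az} for asymptotics. Those works do not consider subspaces that must contain the DFT vectors.

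$(iii)$ \emph{Methods.} Melkman~\cite{Melkman} showed that the $n$-widths of time- and bandlimited functions are attained by interpolation at suitably chosen points. Here all but $R$ of the points are forced to be equispaced. The lower bound in Lemma~\ref{lem:szego} adapts the classical outer-function argument of Szeg\H{o}; see Widom~\cite{Widom}. The use of Blaschke products for widths follows Fisher and Micchelli~\cite{FM}. Lemma~\ref{lem:rational} is a form of the rational-function argument of Beckermann and Townsend~\cite{BT}, which~\cite{KRD} applied to $\mB-\mB^2$. We apply it to the out-of-band block of $\mB$, which involves a single Cauchy kernel and only one tail of the spectrum.

\section{Proof of main results}\label{sec:proofs}

\subsection{Supporting results}

Put $a=NW$ and $\beta=2\pi W$. Index the in-band and out-of-band DFT vectors by
\[
\cI=\Z\cap[-a,a],\qquad \cJ=\Z\cap(a,N-a),
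\]
and let $\delta_k=\min(k-a,N-a-k)$ be the distance from $k\in\cJ$ to the band. To $\vv\in\C^N$ associate
\[
p(x)=N^{-1/2}\sum_{n=0}^{N-1}\vv[n]e^{-i\xi_nx},\quad \xi_n=\frac{\pi(2n-N+1)}N,\qquad c_k=(-1)^kp(k)\quad(k\in\cI\cup\cJ).
\]
Then $|\xi_n|<\pi$ and $|p(x)|=|\ve_{x/N}^*\vv|/\sqrt N$. The map $\vv\mapsto\vc$ is unitary, and $\mF^*\vv=0$ exactly when $\vc$ is supported on $\cJ$. We have
\begin{equation}\label{eq:interp}
E(\vc):=\vv^*\mB\vv=\int_{-a}^a|p(x)|^2dx,\qquad p(x)=\sum_kc_k\frac{\sin\pi x}{N\sin(\pi(x-k)/N)} .
\end{equation}
The quantities $\kappa(\mQ)$ and $\chi(\mQ)$ are the maxima of $E(\vc)$ and of $\max_{|x|\le a}|p(x)|^2$ over unit vectors $\vv$ orthogonal to $\mQ$.

We change variables to
\[
u(x)=\frac{\sin(\pi(x-a)/N)}{\sin(\pi(x+a)/N)},\qquad u'(x)=\frac{\pi\sin\beta}{N\sin^2(\pi(x+a)/N)},\qquad u_k=u(k).
\]
The function $u$ maps $(-a,a)$ onto $(-\infty,0)$ and $(a,N-a)$ onto $(0,\infty)$, and $u(-x)=u(N-x)=1/u(x)$. The addition formulas give
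\begin{equation}\label{eq:u}
\frac1{u(a+t)}=\sin\beta\Big(\cot\frac{\pi t}N+\cot\beta\Big),\qquad
\frac{\sqrt{u'(x)u'(k)}}{u(x)-u_k}=\frac{\pi}{N\sin(\pi(x-k)/N)},
\end{equation}
the second for distinct $x,k\in(-a,N-a)$. Hence, if $a\notin\Z$ or if $\vc$ is supported on $\cJ$,
\begin{equation}\label{eq:cauchy}
p(x)=\sin(\pi x)\sqrt{u'(x)}\;\Phi_{\vc}(u(x)),\qquad \Phi_{\vc}(u)=\sum_k\frac{\alpha_kc_k}{u-u_k},\qquad\alpha_k=\frac{\sqrt{u'(k)}}\pi .
\end{equation}
For $y>0$ let $w(y)=|\sin\pi x|$, where $x\in(-a,a)$ and $u(x)=-y$. Then $w\le w_0:=\min(1,\pi a)$ and
\[
E(\vc)=\int_0^\infty w(y)^2|\Phi_{\vc}(-y)|^2dy .
\]
For $\vc$ supported on $\cJ$, define the positive definite form $\Gamma(\vc)=\int_0^\infty|\Phi_{\vc}(-y)|^2dy$. Clearly
\begin{equation}\label{eq:upper}
E(\vc)\le w_0^2\,\Gamma(\vc)\qquad\text{for $\vc$ supported on }\cJ .
\end{equation}

The key step is a converse to \eqref{eq:upper} in which the in-band coefficients are arbitrary. It involves the following geometric means of $w$, taken against a probability measure:
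\[
o_k=\exp\int_\R\frac{\log w(u_ke^s)}{2\pi\cosh(s/2)}\,ds,\qquad k\in\cJ .
\]

\begin{lem}\label{lem:szego}
If $a\notin\Z$, then every $\vc\in\C^N$ satisfies $E(\vc)\ge\frac12\Gamma\big((o_kc_k)_{k\in\cJ}\big)$.
\end{lem}

Although $w$ vanishes at every in-band grid point, its geometric means are bounded below.

\begin{lem}\label{lem:outer}
Let $a\notin\Z$, $k\in\cJ$ and $H\ge2/\delta_k+1/a$. Then
\[
\log(2o_k)\ge-\int_\R\frac{\log^+(He^{|s|}/2)}{2\pi\cosh(s/2)}\,ds .
\]
In particular, $o_k\ge w_0/200$ if $\delta_k\ge\frac18$. The right-hand side tends to $0$ as $H\to0$.
\end{lem}

The next lemma controls the coefficients inside and near the band by the in-band energy.

\begin{lem}\label{lem:sampling}
Let $\delta\ge0$, $0<h\le1$ and $\delta+h\le a$. For $\phi\in L^2[\delta,\delta+h]$ put $\vartheta(\phi)=\max_{|\xi|\le\pi}|1-\int\phi(y)e^{i\xi y}dy|$. Then
\[
\Big(\sum_{k\in\Z,\ |k|\le a+\delta}|p(k)|^2\Big)^{1/2}\le\sqrt2\,\Big(\|\phi\|_2\sqrt{E(\vc)}+\vartheta(\phi)\|\vc\|_2\Big).
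\]
\end{lem}

The last two lemmas are used for the explicit constructions.

\begin{lem}\label{lem:rational}
Let $b(\zeta)=\prod_{l=1}^r\frac{b_l-\zeta}{b_l+\zeta}$ with all $b_l>0$. There are real numbers $\theta_k$, $k\in\cJ$, with $|\theta_k|\le\min(1,2|b(\sqrt{u_k})|)$, and $r$ linear conditions, with the following property. If $\vc$ is supported on $\cJ$ and satisfies the conditions, then $|p|\le|\tilde p|$ on $[-a,a]$, where $\tilde p$ has coefficients $\tilde c_k=\theta_kc_k$.
\end{lem}

\begin{lem}\label{lem:zol}(Zolotarev; see~\cite[Sections 50--51]{Akh} and, for the bound, \cite[Section 3]{BT})
For $0<A<A'$ and $r\ge0$, there are $b_1,\dots,b_r\in[A,A']$, given by Jacobi elliptic functions, such that
\[
\max_{A\le\zeta\le A'}\prod_{l=1}^r\Big|\frac{b_l-\zeta}{b_l+\zeta}\Big|\le2\exp\Big(-\frac{\pi^2r}{2\log(4A'/A)}\Big).
\]
\end{lem}

\subsection{Proof of Theorem~\ref{thm:main}}

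\begin{proof}
The first inequality in \eqref{eq:main} is Cauchy interlacing. The statements on $\varrho$ and $\kappa$ follow from \eqref{eq:opt}--\eqref{eq:main}. For the second inequality we may assume $a\notin\Z$, because $M$ and all the eigenvalues are right-continuous in $W$. Write $\lambda=\lambda_{M+j}$.

\emph{Step 1: a comparison principle.} Fix $\delta>0$. Split $\cJ$ into the near set $\cN=\{k:\delta_k<\delta\}$ and the outer set $\cO=\cJ\setminus\cN$, and let $n=|\cN|$. Suppose that, for some $\sigma<1$,
\begin{equation}\label{eq:hyp}
\|\vc\|_2=1\ \text{ and }\ E(\vc)\le\lambda\quad\Longrightarrow\quad\sum_{k\in\cI\cup\cN}|c_k|^2\le\sigma .
\end{equation}
We claim that
\begin{equation}\label{eq:claim}
\mu_j\le\frac{2w_0^2}{(1-\sigma)\,o^2}\,\lambda,\qquad o=\min_{k\in\cO}o_k .
\end{equation}

By Courant--Fischer, every subspace of dimension at least $M+j+1$ contains a unit vector with $E\le\lambda$. By \eqref{eq:hyp}, the vectors supported on $\cI\cup\cN$ do not form such a subspace. Hence $q:=j-n\ge0$, and $q<|\cO|$.

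For $\vz\in\C^{\cO}$, let $\Gamma_*(\vz)$ be the minimum of $\Gamma$ over all extensions of $\vz$ to $\cJ$. This is a Schur complement of $\Gamma$, and the minimizing extension is linear in $\vz$. Let $\gamma_0\ge\gamma_1\ge\cdots$ be the eigenvalues of $\Gamma_*$.

Consider the minimizing extensions $\vc$ of those $\vz$ that are orthogonal to the first $q$ eigenvectors of $\Gamma_*$. They form a subspace of codimension $n+q=j$ in $\C^{\cJ}$. On it, \eqref{eq:upper} gives $E(\vc)\le w_0^2\gamma_q\|\vz\|_2^2\le w_0^2\gamma_q\|\vc\|_2^2$. Therefore $\mu_j\le w_0^2\gamma_q$.

Next consider all $\vc\in\C^N$ for which $\vz=(o_kc_k)_{k\in\cO}$ lies in the span of the first $q+1$ eigenvectors of $\Gamma_*$. The coordinates in $\cI\cup\cN$ are free, so this subspace has dimension $M+n+q+1=M+j+1$. Choose in it a unit vector with $E(\vc)\le\lambda$. Lemma~\ref{lem:szego} and \eqref{eq:hyp} give
\[
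\lambda\ge E(\vc)\ge\tfrac12\Gamma_*(\vz)\ge\tfrac12\gamma_q\|\vz\|_2^2\ge\tfrac12\gamma_q\,o^2(1-\sigma).
\]
The two bounds together prove \eqref{eq:claim}.

\emph{Step 2: the absolute constant.} Let $\delta=\frac18$ and $h=\min(a,\frac1{100})$. If $\lambda>h/125$, then
\[
\mu_j\le\|\mB\|\le\min(1,2a)\le100h<12500\lambda .
\]
So assume $\lambda\le h/125$. If $a\ge\delta+h$, apply Lemma~\ref{lem:sampling} with $\phi=1/h$ on $[\delta,\delta+h]$. Its sum includes every index of $\cI\cup\cN$ modulo $N$, and $|p|$ has period $N$. If $a<\delta+h$, then $\cN$ is empty, and we apply the lemma with $0$ in place of $\delta$ and $\phi=1/h$ on $[0,h]$.

In both cases $\|\phi\|_2=h^{-1/2}$ and $\vartheta(\phi)\le\pi(\delta+h/2)\le0.13\pi$. Since $125^{-1/2}+0.13\pi<\frac12$, condition \eqref{eq:hyp} holds with $\sigma=\frac12$. Lemma~\ref{lem:outer} and \eqref{eq:claim} give $\mu_j\le4\cdot200^2\lambda\le C\lambda$.

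\emph{Step 3: the constant $8+\eta$.} Fix $0<t<\frac13$. By Lemma~\ref{lem:outer} there is $\delta$ such that $o_k\ge(1-t)/2$ whenever $\delta_k\ge\delta$ and $a\ge\delta+1$.

The functions $\xi\mapsto\int\phi(y)e^{i\xi y}dy$, with $\phi\in L^2[\delta,\delta+1]$, are dense in $C[-\pi,\pi]$. Indeed, a measure annihilating them has an entire Fourier transform that vanishes on an interval, so the measure is zero. Fix $\phi$ with $\vartheta(\phi)\le t$. Choose $\tau\le1/(\delta+1)$ with $\|\phi\|_2\sqrt\tau\le t$.

If $a>1/\tau$ and $\lambda<\tau$, Lemma~\ref{lem:sampling} gives \eqref{eq:hyp} with $\sigma=8t^2$. Then \eqref{eq:claim} gives $\mu_j\le8(1-t)^{-2}(1-8t^2)^{-1}\lambda$, and it remains to take $t$ small.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:proj} and Corollary~\ref{cor:dpss}}

\begin{proof}[Proof of Theorem~\ref{thm:proj}]
Let $\boldsymbol\Pi=\mS_K\mS_K^*$. For orthogonal projectors of equal rank,
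\[
\|\mQ\mQ^*-\boldsymbol\Pi\|=\|(\mI-\boldsymbol\Pi)\mQ\|\ge\|(\mI-\boldsymbol\Pi)\mF\|.
\]
Equality holds if the extra columns lie in the span of $\mS_K$. Such columns exist, since the vectors in that span orthogonal to $\mF$ form a space of dimension at least $K-M$.

It remains to bound $\|\mF^*\vv\|_2=(\sum_{k\in\cI}|p(k)|^2)^{1/2}$ for a unit vector $\vv$ orthogonal to $\mS_K$. Such a vector has $E(\vc)\le\lambda_K$. Put $h=\min(a,\frac14)$, $L=\log(1/\lambda_K)$ and $m=\lceil L/2+2.14\rceil$. With $P_l$ the Legendre polynomials, let
\[
\phi(y)=\frac1h\sum_{l<m}(2l+1)P_l(1-2y/h),\qquad0\le y\le h .
\]
Then $\int\phi P=P(0)$ for every polynomial $P$ of degree less than $m$. Also $\|\phi\|_2=m/\sqrt h$, so $\|\phi\|_1\le m$. Taylor's formula for $e^{i\xi y}$ gives
\[
\vartheta(\phi)\le m\frac{(\pi/4)^m}{m!}\le m\,e^{\pi e/4-m}\le m\sqrt{\lambda_K}.
\]
Lemma~\ref{lem:sampling} with $\delta=0$ now yields
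\[
\|\mF^*\vv\|_2^2\le2m^2\lambda_K(h^{-1/2}+1)^2\le\frac{9m^2\lambda_K}{2h}\le\frac{9(L+7)^2\lambda_K}{8h}.
\]
This implies the stated bound.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dpss}]
Let $K'=M+R(\eps')$. If $K'\ge N$, use the full DFT basis. Otherwise Corollary~\ref{cor:eig} gives $\lambda_{K'}\le\eps'<\eps$, so every admissible $K$ is at most $K'$. The function $\lambda(7+\log\frac1\lambda)^2$ increases on $(0,1)$, and $7+\log\frac1{\eps'}\le2(8+\log\frac1\eps)$. The basis of Theorem~\ref{thm:proj} with $K'$ columns therefore satisfies
\[
\|(\mI-\mQ\mQ^*)\mS_K\|^2\le\|\mQ\mQ^*-\mS_{K'}\mS_{K'}^*\|^2\le\eps.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:explicit}}

\begin{proof}
Any $R\le N-M$ linear conditions on $\C^{\cJ}$ determine a ROAST basis with $R$ extra columns such that every vector orthogonal to it satisfies them. (Add further conditions if the given ones are dependent.) Below, $\vc$ is a unit vector supported on $\cJ$.

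\emph{Part (i).} Require $c_k=0$ at the indices with $\delta_k\le m$, of which there are at most $2m$. Let $G=1+N\sin\beta/(\pi m)$. By \eqref{eq:u}, the bound $\cot t\le1/t$ on $(0,\pi)$, and $u(N-k)=1/u_k$, all other $k\in\cJ$ have $1/G\le u_k\le G$.

Take $b$ from Lemma~\ref{lem:zol} with $r=R-2m$ and $[A,A']=[G^{-1/2},G^{1/2}]$, and impose the conditions of Lemma~\ref{lem:rational}. Since $\log(4G)=\Lambda_m$,
\[
\|\tilde\vc\|_2^2\le16e^{-\pi^2r/\Lambda_m}.
\]
Both $\int_{-a}^a|\tilde p|^2$ and $\max|\tilde p|^2$ are at most $\|\tilde\vc\|_2^2$, and $|p|\le|\tilde p|$ on $[-a,a]$. This proves (i).

\emph{Part (ii).} Put $T=2/\eps$ and $r=\lceil\log^2(64/\eps)/(2\pi^2)\rceil$. If $2+2r\ge N-M$, use the full DFT basis. Otherwise require $c_k=0$ at the at most two indices with $\delta_k\le1$.

Let $D=N-2a$. Since $(\sin t)/t$ decreases on $(0,\pi)$, for $1<\delta\le D/2$ we have
\[
1\le\frac{u(a+\delta)}{u(a+1)}=\frac{\sin(\pi\delta/N)}{\sin(\pi/N)}\cdot\frac{\sin(\pi(D-1)/N)}{\sin(\pi(D-\delta)/N)}\le2\delta .
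\]
By symmetry, the numbers $\sqrt{u_k}$ with $1<\delta_k\le T$ lie in two intervals, each with endpoint ratio $\sqrt{2T}$. Let $b$ be the product of the two corresponding functions of degree $r$ from Lemma~\ref{lem:zol}, and impose the $2r$ conditions of Lemma~\ref{lem:rational}. Each factor has modulus at most $1$ on $(0,\infty)$, so
\[
\theta_k^2\le16e^{-2\pi^2r/\log(32T)}\le\eps/4\qquad(1<\delta_k\le T),
\]
and $\theta_k^2\le1$ for all $k$.

Fix $|x|\le a$ and let $d_k$ be the factor multiplying $c_k$ in \eqref{eq:interp}. Then $\sum_kd_k^2=1$, and $|d_k|\le1/(2\min(k-x,N+x-k))$ for $k\in\cJ$. By Cauchy--Schwarz,
\[
|p(x)|^2\le\sum_{\delta_k>1}\theta_k^2d_k^2\le\frac\eps4+\frac12\sum_{l\ge0}\frac1{(T+l)^2}\le\frac\eps4+\frac1T<\eps .
\]

\emph{Part (iii).} Let $L=\log(1/\eps)$ be large, $h=50/L$ and $n=\lfloor L^2/600\rfloor$. For $1\le l\le n$ put $y_l=\lceil Le^{2hl}\rceil$ and $z_l=y_l-\frac14$. Then $z_{l+1}/z_l\ge e^h$ and $z_n\le2Le^{L/6}$. The Cauchy matrix $\mC=[1/(z_l+z_{l'})]$ is positive definite, and Cauchy's determinant formula gives
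\[
(\mC^{-1})_{ll}=2z_l\prod_{l'\ne l}\Big(\frac{z_l+z_{l'}}{z_l-z_{l'}}\Big)^2\le2z_n\prod_{d\ge1}\coth^4\frac{dh}2\le2z_ne^{\pi^2/h}\le2z_ne^{L/5}.
\]
Here we used $\int_0^\infty\log\coth(t/2)\,dt=\pi^2/4$. Taking the trace, the least singular value of $\mC/\pi$ is at least $(4\pi nL)^{-1}e^{-11L/30}$. Its square exceeds $2n\eps$ when $L$ is large.

For large $N$, the points $x_l=\lfloor a\rfloor+\frac12-y_l$ lie in $[-a,a]$, and $k_l=\lfloor a\rfloor+y_l$ lie in $\cJ$. By \eqref{eq:interp}, the matrix taking $(c_{k_l})$ to $(p(x_l))$ tends to $\mC/\pi$ as $N\to\infty$, up to the signs of its rows. If $R<n$, some unit vector orthogonal to $\mQ$ has $\vc$ supported on $\{k_l\}$. For large $N$ it satisfies $\sum_l|p(x_l)|^2>n\eps$, so $\chi(\mQ)>\eps$.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:szego}}

\begin{proof}
The function $w$ is bounded, has positive limits at $0$ and $\infty$, and has finitely many zeros, each of first order. So there is a bounded outer function $O$ on the half-plane $\operatorname{Re}\zeta>0$ with $|O(it)|=w(t^2)$ for real $t$. By symmetry we may take $O$ positive on the positive axis. For $k\in\cJ$ put $\zeta_k=\sqrt{u_k}$. Substituting $t^2=u_ke^s$ in the Poisson integral for $\log O(\zeta_k)$ shows that $O(\zeta_k)=o_k$.

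Let $g(\zeta)=O(\zeta)\,\zeta^{1/2}\,\Phi_{\vc}(\zeta^2)$. The substitution $y=t^2$ gives
\[
\int_\R|g(it)|^2dt=\int_0^\infty w(y)^2|\Phi_{\vc}(-y)|^2dy=E(\vc).
\]
For $k\in\cI$ we have $u_k<0$, so the corresponding poles of $\Phi_{\vc}(\zeta^2)$ lie on the imaginary axis. The principal part of $g$ in the open half-plane therefore does not involve the in-band coefficients. It is
\[
g_-(\zeta)=\sum_{k\in\cJ}\frac{r_k}{\zeta-\zeta_k},\qquad r_k=\frac{o_k\alpha_kc_k}{2\sqrt{\zeta_k}}.
\]

Let $b$ be the finite Blaschke product with zeros $\zeta_k$, $k\in\cJ$. The function $bg$ is in the Smirnov class, because $\zeta^{1/2}$ and $1/(\zeta-\zeta_0)$ with $\operatorname{Re}\zeta_0\le0$ are outer. A function in the Smirnov class with square-integrable boundary values belongs to $H^2$~\cite[Chapter II]{Garnett}. Thus $b(g-g_-)$ is in $H^2$ and vanishes at each $\zeta_k$, so $g-g_-\in H^2$. Since $g_-$ is in $H^2$ of the left half-plane, it is orthogonal to $g-g_-$ on the imaginary axis. Hence
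\[
E(\vc)\ge\int_\R|g_-(it)|^2dt=2\pi\sum_{k,l\in\cJ}\frac{r_k\overline{r_l}}{\zeta_k+\zeta_l}=\sum_{k,l\in\cJ}z_k\overline{z_l}\,\frac{\pi}{4\cosh((t_k-t_l)/4)},
\]
where $z_k=o_k\alpha_kc_k/\zeta_k$ and $t_k=\log u_k$.

On the other hand, $\int_0^\infty\frac{dy}{(y+u_k)(y+u_l)}=\frac{t_k-t_l}{u_k-u_l}$. With diagonal terms defined by continuity, this gives
\[
\Gamma\big((o_kc_k)_{k\in\cJ}\big)=\sum_{k,l\in\cJ}z_k\overline{z_l}\,\frac{t_k-t_l}{2\sinh((t_k-t_l)/2)} .
\]
The two kernels have the Fourier representations
\[
\frac\pi{4\cosh(t/4)}=\frac\pi2\int_\R\frac{e^{i\xi t}\,d\xi}{\cosh2\pi\xi},\qquad
\frac t{2\sinh(t/2)}=\frac\pi2\int_\R\frac{e^{i\xi t}\,d\xi}{\cosh^2\pi\xi}.
\]
So the two sums are integrals of $\frac\pi2|\sum_kz_ke^{i\xi t_k}|^2$ against $1/\cosh2\pi\xi$ and $1/\cosh^2\pi\xi$, respectively. The lemma follows from $\cosh2\pi\xi\le2\cosh^2\pi\xi$.
\end{proof}

\section{Proof of Lemma~\ref{lem:outer}}

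\begin{proof}
Relate $s\in\R$ to $x\in(-a,a)$ by $u(x)=-u_ke^s$, and let $\omega$ be the image of the measure $ds/(2\pi\cosh(s/2))$. Then $-\log(2o_k)=\int\psi\,d\omega$, where $\psi(x)=-\log|2\sin\pi x|$. By \eqref{eq:u}, the density of $\omega$ is a constant multiple of
\[
\Big(\sin\frac{\pi(k-x)}N\Big)^{-1}\Big(\sin\frac{\pi(a-x)}N\,\sin\frac{\pi(a+x)}N\Big)^{-1/2}.
\]
This function is log-convex. Each of its superlevel sets is therefore a disjoint union of at most two intervals, each with an endpoint at $a$ or $-a$.

The function $\psi$ has period $1$ and mean $0$, and $\psi(x)\le\log^+\frac1{4|x|}$ for $|x|\le\frac12$. Let $\Delta$ be any interval. Removing whole periods from $\Delta$ and rearranging the rest gives
\[
\int_\Delta\psi(x)\,dx\le\int_0^{|\Delta|}\log^+\frac1{2y}\,dy .
\]
Put $d(x)=a-|x|$. If $\Delta\subset(-a,a)$ has an endpoint at $\pm a$, the right-hand side is at most $\int_\Delta\log^+\frac1{2d(x)}dx$. Integrating over the superlevel sets of the density, we obtain
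\begin{equation}\label{eq:layer}
-\log(2o_k)\le\int\log^+\frac1{2d(x)}\,d\omega(x).
\end{equation}

Let $0\le x<a$ and $d=d(x)$. On $(0,\pi)$ the function $\cot t-1/t$ is negative and decreasing. So \eqref{eq:u} gives
\[
e^s=\frac{\cot(\pi(k-a)/N)+\cot\beta}{\cot(\pi d/N)-\cot\beta}\le\frac{1/\delta_k+1/(2a)}{1/d-1/(2a)}\le Hd .
\]
For $x<0$, the reflection $x\mapsto-x$, $k\mapsto N-k$ gives $e^{-s}\le Hd$. Thus $d(x)\ge e^{-|s|}/H$ throughout, and \eqref{eq:layer} gives the asserted inequality. The limit as $H\to0$ follows by dominated convergence.

If $\delta_k\ge\frac18$, take $H=16+1/a$. We have
\[
\int_\R\frac{|s|\,ds}{2\pi\cosh(s/2)}=\frac8\pi\sum_{l\ge0}\frac{(-1)^l}{(2l+1)^2}<2.34 .
\]
Hence $o_k\ge e^{-2.34}/H$, and $w_0/o_k\le e^{2.34}(16+\pi)<200$.
\end{proof}

\section{Proof of Lemma~\ref{lem:sampling}}

\begin{proof}
Write $p(k)=q(k)+\int\phi(y)p(k-y)\,dy$. The function $q$ is associated with the vector whose entries are $\vv[n]\big(1-\int\phi(y)e^{i\xi_ny}dy\big)$. There are at most $N$ integers in $[0,a+\delta]$, so the sum of $|q(k)|^2$ over them is at most $\vartheta(\phi)^2\|\vc\|_2^2$.

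For these $k$, the intervals $[k-\delta-h,k-\delta]$ lie in $[-a,a]$ and do not overlap. By Cauchy--Schwarz, the squared moduli of the integrals sum to at most $\|\phi\|_2^2E(\vc)$. Hence
\[
\Big(\sum_{0\le k\le a+\delta}|p(k)|^2\Big)^{1/2}\le\|\phi\|_2\sqrt{E(\vc)}+\vartheta(\phi)\|\vc\|_2 .
\]
The same bound applies to $p(-x)$, which is associated with $\vv$ in reverse order. Adding the squares of the two bounds proves the lemma.
\end{proof}

\section{Proof of Lemma~\ref{lem:rational}}

\begin{proof}
Since $b(-\zeta)=1/b(\zeta)$, there is a rational function $\Psi$ of degree $r$ with
\[
\Psi(\zeta^2)=\tfrac12\big(b(\zeta)+1/b(\zeta)\big),\qquad\Psi(\infty)=(-1)^r .
\]
For $t\ge0$ we have $\Psi(-t^2)=\cos\big(2\sum_l\arctan(t/b_l)\big)$. Thus $|\Psi|\le1$ on the negative axis, and $\Psi$ has $r$ simple zeros there, which are all of its zeros. Put
\[
\theta_k=\frac1{\Psi(u_k)}=\frac{2b(\sqrt{u_k})}{1+b(\sqrt{u_k})^2}.
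\]
As $b(\sqrt{u_k})$ is real, $\theta_k$ obeys the stated bound.

The $r$ conditions are that $\Phi_{\vc}$ vanish at the zeros of $\Psi$. Under them, $\Phi_{\vc}/\Psi$ vanishes at infinity, and its only possible poles are simple poles at the $u_k$, with residues $\alpha_k\theta_kc_k$. Hence $\Phi_{\vc}=\Psi\,\Phi_{\tilde\vc}$. By \eqref{eq:cauchy}, $p(x)=\Psi(u(x))\tilde p(x)$, so $|p|\le|\tilde p|$ on $[-a,a]$.
\end{proof}

\end{document}
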